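\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fo}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Elementary generation over Gaussian Laurent polynomials]
{Elementary generation of $\SL_2$ over Laurent polynomials with Gaussian integer coefficients}
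\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the group $\SL_2(\ZZ[\ii][t,t^{-1}])$ is generated by elementary matrices. This settles the case of the Gaussian integers in the question of which principal ideal domains $D$ make $D[t,t^{-1}]$ a $\GE_2$-ring. As a consequence, the group is finitely generated.

The proof is a reduction with respect to a height. Its main ingredient is a connectedness theorem for the small values of a bilinear form of determinant one on a pair of Gaussian lattices.
\end{abstract}

\maketitle

\section{Introduction}

Following Cohn \cite{Co66}, a commutative ring $R$ is called a \emph{$\GE_n$-ring} if $\SL_n(R)$ equals its subgroup $E_n(R)$ generated by the elementary matrices. Suslin \cite{Su77} proved that Laurent polynomial rings over the ring of integers of a number field are $\GE_n$-rings for all $n\ge 3$. The case $n=2$ is quite different. For instance, Cohn showed that $\ZZ[t]$ is not a $\GE_2$-ring, and that the ring of integers of an imaginary quadratic field is one only if it is Euclidean.

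For Laurent polynomial rings, the case $n=2$ was taken up by Bachmuth and Mochizuki \cite{BM82}. They showed that over a domain which is not a field the property fails as soon as there are two variables. Chu \cite{Ch84} proved that for a domain $D$, the ring $D[t,t^{-1}]$ can only be a $\GE_2$-ring if $D$ is a B\'ezout domain. This leaves the following question, see Abramenko \cite{Ab08} and \cite[Section 1]{Ab26}: for which principal ideal domains $D$ is $D[t,t^{-1}]$ a $\GE_2$-ring?

The answer is positive for discrete valuation rings \cite{BM82}. However, it is not enough that $D$ is Euclidean. The answer is negative for $D=F[s]$ with $F$ a field \cite{Ch84}. By recent work of Ionin and Semidetnov \cite{IS26} and of Abramenko \cite{Ab26}, it is also negative for $D=F[s,s^{-1}]$ if $F$ is not algebraic over a finite field. A positive answer in the long-standing case $D=\ZZ$, due to Abramenko and Bux, is announced in \cite{Ab26}. We have not seen their proof, and our methods may overlap with theirs.

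In this paper we answer the question for the Gaussian integers. Our main result, Theorem \ref{thm:main}, states that $\ZZ[\ii][t,t^{-1}]$ is a $\GE_2$-ring. As an application we show in Corollary \ref{cor:fg} that $\SL_2(\ZZ[\ii][t,t^{-1}])$ is generated by six elementary matrices. We do not attempt a classification of all principal ideal domains.

We start from a factorization over the Euclidean ring $\mathbb{Q}(\ii)[t,t^{-1}]$ and remove its denominators. These are measured by a height, which we introduce in Section \ref{sec:planes}. An elementary transformation multiplies the height by a value of a bilinear form of determinant one, so we need many values of absolute value less than $1$. Over $\ZZ$ such values are provided by Minkowski's theorem on linear forms. Over $\ZZ[\ii]$ the best constant in that theorem is larger than $1$, as Minkowski himself showed \cite{Mi07}. In Section \ref{sec:small} we prove that the small values nevertheless form a connected graph, see Theorem \ref{thm:conn}. The transformations which leave the height unchanged need separate arguments, which are given in Sections \ref{sec:point} and \ref{sec:red}.

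\section{Planes and heights}\label{sec:planes}

In this section we define the height and determine how it transforms. Throughout the paper we write
\[
\OO=\ZZ[\ii],\quad K=\mathbb{Q}(\ii),\quad R=\OO[t,t^{-1}],\quad A=K[t,t^{-1}],\quad M=R^2\subseteq A^2 .
\]
Numbers which are only defined up to a unit of $\OO$ are regarded as elements of $K^\times/\OO^\times$. This group is free abelian, so we can fix a lexicographic order on it. We write $a\prec b$ if $|a|<|b|$, or if $|a|=|b|$ and $a$ is lexicographically smaller than $b$. This total order is compatible with multiplication. Since a fractional ideal is discrete, its non-zero elements modulo units are well-ordered by $\prec$. In $\OO$ the least one is $1$.

The \emph{order} of a finite $\OO$-module $\bigoplus_j\OO/(a_j)$ is $\prod_j a_j$. It is multiplicative in short exact sequences. For lattices $L'\subseteq L$ we write $[L:L']$ for the order of $L/L'$.

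\begin{defin}
(1) A \emph{point} is a direct summand of $A^2$ of rank one. A \emph{plane} is a $K$-subspace $W\subseteq A^2$ spanned by an $A$-basis of $A^2$. The points \emph{on} $W$ are the points $Ax$ with $0\neq x\in W$. We identify them with the lines $Kx$ of $W$.

(2) For a plane $W$ we have $A^2=\bigoplus_{k\in\ZZ}t^kW$, so we may view the elements of $A^2$ as Laurent polynomials with coefficients in $W$. Let $\Lambda_+(W)$ and $\Lambda_-(W)$ be the sets of constant terms of the elements of $M\cap W[t]$ and $M\cap W[t^{-1}]$, respectively. The \emph{height} $\tau(W)$ is the order of
\[
H(W)=M\big/\big((M\cap W[t])\oplus(M\cap t^{-1}W[t^{-1}])\big).
\]
\end{defin}

The coefficients of the elements of $M$ have bounded denominators. Hence $\Lambda_\pm(W)$ are $\OO$-lattices in $W$, and both contain $M\cap W$. The module $H(W)$ is torsion. For a standard basis vector $e_j$, the element $t^ke_j$ vanishes in $H(W)$ if $|k|$ is large. So $H(W)$ is indeed finite.

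The planes $W$ and $tW$ have the same points and the same height. It follows that the substitution $t\mapsto t^{-1}$ preserves heights, while it exchanges $\Lambda_+$ and $\Lambda_-$. We use this symmetry freely.

\begin{remar}
Up to powers of $t$, planes correspond to pairs of opposite vertices in the twin tree of $\GL_2(A)$, see \cite{RT94}. We shall not need this language.
\end{remar}

\begin{lemma}\label{lem:one}
For a plane $W$ the following are equivalent: $\tau(W)=1$; $\Lambda_+(W)\subseteq M$; $W$ is spanned by an $R$-basis of $M$.
\end{lemma}

\begin{proof}
The third condition means that $M=\bigoplus_k t^k(M\cap W)$, and it implies the other two. If $H(W)=0$, then $M$ is closed under truncation in any degree. If $\Lambda_+(W)\subseteq M$, then $M$ contains the lowest term of each of its elements. In both cases the third condition follows.
\end{proof}

Let $\fo{\cdot}{\cdot}=\fo{\cdot}{\cdot}_W$ be an alternating form on $W$ which is unimodular on $\Lambda_+(W)$. For a line $v$ of $W$ we denote by $v_\pm$ a generator of $v\cap\Lambda_\pm(W)$.

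\begin{propo}\label{prop:step}
The form $\fo{\cdot}{\cdot}_W$ is also unimodular on $\Lambda_-(W)$. Let $v\ne w$ be lines of $W$, and put $\lambda=\fo{v_+}{w_-}$ and $W'=v\oplus tw$. Then
\[
\tau(W')=\lambda\,\tau(W).
\]
Moreover, $v\cap\Lambda_-(W')$ is generated by $v_+/\lambda$, and $tw\cap\Lambda_+(W')$ is generated by $tw_-/\lambda$. The form $\fo{\cdot}{\cdot}_{W'}$ takes the value $\lambda^{-1}$ on these two generators.
\end{propo}

\begin{proof}
Let $\bar M$ be the quotient of $M$ by $(M\cap tW[t])\oplus(M\cap t^{-1}W[t^{-1}])$. As above, $\bar M$ is finitely generated. The constant term maps it onto a lattice $L\subseteq W$, with a finite kernel of order $\kappa$, say. If a submodule $F\subseteq\bar M$ is mapped injectively onto a lattice $L'$, then $\bar M/F$ has order $\kappa[L:L']$.

We apply this to the images in $\bar M$ of $M\cap W[t]$, of $M\cap W[t^{-1}]$, and of $(M\cap W'[t])\oplus(M\cap t^{-1}W'[t^{-1}])$. Since
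\[
W'[t]=v\oplus tW[t],\qquad t^{-1}W'[t^{-1}]=w\oplus t^{-1}W[t^{-1}],
\]
we obtain
\[
\tau(W)=\kappa[L:\Lambda_+],\quad \tau(tW)=\kappa[L:\Lambda_-],\quad \tau(W')=\kappa[L:\OO v_+\oplus\OO w_-].
\]
As $\tau(tW)=\tau(W)$, the first two claims follow.

By definition, $v\cap\Lambda_-(W')$ is the projection of $\Lambda_-(W)$ to $v$ along $w$. It is therefore generated by the vector $x\in v$ with $\fo{x}{w_-}=1$, which is $v_+/\lambda$. Likewise $tw\cap\Lambda_+(W')$ is $t$ times the projection of $\Lambda_+(W)$ to $w$ along $v$. The last claim follows from the formula for the height, applied to the passage from $W'$ to $tw\oplus tv=tW$.
\end{proof}

\begin{examp}
Let $0\ne a\in\OO$, and let $W$ be spanned by $f=(a,t-1)$ and $g=(0,1)$. Then $\Lambda_+$ has the basis $(f+g)/a,\ g$, and $\Lambda_-$ has the basis $f,\ g/a$. For $v=K(f+g)$ and $w=Kg$ we get $\lambda=1/a$. The plane $W'$ is spanned by $(1,0)$ and $(0,t)$. Thus $\tau(W')=1$ and $\tau(W)=a$.
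\end{examp}

\section{Small values of bilinear forms}\label{sec:small}

By Proposition \ref{prop:step}, the height can be lowered whenever $\fo{v_+}{w_-}\prec1$. The aim of this section is to show that there are enough such pairs. We begin with two statements about the complex plane.

\begin{lemma}\label{lem:disc}
Let $o\in\CC$ satisfy $|o|<1$ and $|o-1|<1$, and let it have distance at least $1$ from each of $\pm\ii$, $1\pm\ii$. Consider an open disc of radius greater than $1$ with centre in the upper half plane. If its closure contains $o$ and the disc contains neither $0$ nor $1$, then it contains $\ii$ and $1+\ii$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\ii$. Write $o=a+\ii b$, so that $0<a<1$, and let $c=c_1+\ii c_2$ be the centre. If $\ii$ is not in the disc, then $c$ is at least as close to $o$ as to $0$, $1$ and $\ii$. This means
\begin{gather*}
2ac_1+2bc_2\ge|o|^2,\qquad 2(1-a)c_1-2bc_2\le1-|o|^2,\\
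2(1-b)c_2-2ac_1\le1-|o|^2 .
\end{gather*}
The last two inequalities give $2c_2(1-a-b)\le1-|o|^2$. From $|o-1-\ii|\ge1$ we have $0<1-|o|^2\le2(1-a-b)$, so $c_2\le1$. Since $|o|^2\ge2|b|$ and $|o-1|^2\ge2|b|$, the first two inequalities now give $0\le c_1\le1$. But every element of the unit square has distance at most $1$ from $1$ or from $\ii$. This contradicts the assumption on the radius.
\end{proof}

We call a complex number \emph{small} if its absolute value is less than $1$.

\begin{propo}\label{prop:planar}
Let $P$ and $Q$ be cosets of $\OO$ in $\CC$, both different from $\OO$, and let $0<|\delta|\le1$. Consider the bipartite graph in which $p\in P$ and $q\in Q$ are joined if $|pq+\delta|<1$. Then there is a path of length $1$ or $3$ from a small element of $P$ to a small element of $Q$.
\end{propo}

\begin{remar}
For cosets of $\ZZ$ in $\mathbb{R}$ and real $\delta$ there is always a path of length $1$, because one can choose the sign of $pq$. Over $\ZZ[\ii]$ this fails, for example for $P=Q=\frac12+\OO$ and $\delta=\ii$.
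\end{remar}

\begin{proof}
We assume that no two small elements are joined. We may multiply $P$ and $Q$ by units and $\delta$ by their product, and we may conjugate all three. So we can assume that $\im\delta\ge0$ and that there are elements $p=x+\ii r\in P$ and $q=y+\ii s\in Q$ with
\[
|r|\le x\le\tfrac12,\qquad |s|\le y\le\tfrac12 .
\]
Then $x,y>0$, and $p$, $p-1$, $q$, $q-1$ are small. Put $p_1=p$, $p_2=1-p$ and $\varphi_j=\arg p_j$. Define $q_j$ and $\psi_j=\arg q_j$ in the same way. Let $\alpha(z)=\arcsin(|z|/2)$.

If $z\neq 0$ is small and its angle with $-\delta$ is less than $\frac\pi2-\alpha(z)$, then $z+\delta/|\delta|$ is small. By convexity $z+\delta$ is then small, too. Hence for all small $p'\in P$ and $q'\in Q$ we have
\begin{equation}\label{eq:angle}
\angle(p'q',-\delta)\ \ge\ \tfrac\pi2-\alpha(p'q')\ >\ \tfrac\pi3 .
\end{equation}

\emph{Step 1: The shape of the cosets.} Call $P$ \emph{thin} if $2|r|\le|p|^2$, and similarly for $Q$. If $P$ is thin, then none of $p\pm\ii$, $p-1\pm\ii$ is small. Otherwise one of $p\pm\ii$ is a third small element. We claim that both cosets are thin. Note that two small elements of one coset enclose an angle greater than $\frac\pi3$.

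Suppose that $P$ is not thin, say with $r>0$; the case $r<0$ is symmetric. The arguments of the small elements $p$, $p-1$, $p-\ii$ lie in $(0,\frac\pi4]$, $[\frac{3\pi}4,\pi)$ and $(\frac{3\pi}2,\frac{7\pi}4]$. They cut the circle into three arcs of length at most $\pi$, and at most two of these are longer than $\frac{2\pi}3$. By \eqref{eq:angle}, the arguments of the small elements of $Q$ are thus confined to at most two arcs of length at most $\frac\pi3$. So $Q$ is thin.

By symmetry it remains to show that $P$ is thin if $Q$ is. Put $\alpha_j=\alpha(q_j)$. Thinness gives $|\psi_j|\le\alpha_j$. Hence $\frac12\ge y\ge\sin2\alpha_1$, so $\alpha_1\le\frac\pi{12}$ and $\tan\alpha_1\le2-\sqrt3$. Therefore
\[
|q_2|^2\le1-2\sin2\alpha_1+4\sin^2\alpha_1\le1-\sqrt3\sin2\alpha_1+2\sin^2\alpha_1=4\sin^2(\tfrac\pi6-\alpha_1),
\]
that is, $\alpha_1+\alpha_2\le\frac\pi6$. By \eqref{eq:angle}, the arguments of the small elements of $P$ avoid two closed arcs of lengths $\pi-2\alpha_1$ and $\pi-2\alpha_2$. Their midpoints are antipodal up to $|\psi_1|+|\psi_2|\le\frac\pi6$. This leaves at most two arcs of length at most $\frac\pi3$, so $P$ is thin.

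\smallskip
\emph{Step 2: The position of $\delta$.} We abbreviate
\[
\xi=x(1-x),\quad\eta=y(1-y),\quad S=\xi+\eta,\quad X=1-2x,\quad Y=1-2y .
\]
Then $\xi\eta\le S^2/4\le S/8$. Thinness gives $|r|\le1-\sqrt{1-x^2}\le0.54x^2$. Using $xX/(1-x)\le\min(\xi,3-2\sqrt2)$, we obtain
\begin{equation}\label{eq:r}
|r|\le0.54\xi,\quad r^2\le0.292\xi^2\le0.073\xi,\quad |r|X\le\min(0.54\xi^2,\,0.093\xi).
\end{equation}
Furthermore $|p_j|^2\le1.073(\re p_j)^2$, $|\varphi_1|\le0.54x$ and $|\varphi_1+\varphi_2|\le|r|X/\xi\le0.54\xi$. The corresponding bounds hold for $q$. Since $\alpha(z)\le\frac\pi6|z|$ for small $z$, we get $\alpha(p_jq_k)\le0.562\re p_j\re q_k$.

Write $\delta=\ii\rho e^{\ii\theta}$ with $0<\rho\le1$ and $|\theta|\le\frac\pi2$. All $|\varphi_j|$ and $|\psi_j|$ are at most $\frac\pi{12}$, so \eqref{eq:angle} yields
\begin{equation}\label{eq:theta}
\theta\le\varphi_j+\psi_j+\alpha(p_jq_j),\qquad -\theta\le-\varphi_j-\psi_k+\alpha(p_jq_k)\quad(j\neq k).
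\end{equation}
Put $\sigma=x+y$ and $d=x-y$. We add the two inequalities of each kind in \eqref{eq:theta} and use
\[
x(1-y)+(1-x)y\le xy+(1-x)(1-y)=1-S-d^2 .
\]
This gives $|\theta|\le0.281(1-d^2)$. If $\sigma\ge0.4$, then $d^2\le\frac14$ implies
\[
4\theta^2\le0.316-0.553d^2\le\sigma-\tfrac12\sigma^2-\tfrac12d^2=S .
\]
If $\sigma\le0.4$, we use $\theta\le0.54\sigma+0.562xy$ and $-2\theta\le0.54S+0.562\sigma$, which also follow from \eqref{eq:theta}. They give $|\theta|\le0.6\sigma$, so $4\theta^2\le0.6\sigma\le S$. Thus in both cases
\begin{equation}\label{eq:theta2}
|\theta|\le0.281,\qquad\theta^2\le S/4 .
\end{equation}

Next we average the four inequalities $|p'q'+\delta|^2\ge1$. We give $p$ and $p-1$ the weights $1-x$ and $x$, and we give $q$ and $q-1$ the weights $1-y$ and $y$. The result is
\[
1\le\rho^2-2rs\re\delta+(\xi+r^2)(\eta+s^2).
\]
By \eqref{eq:r} and \eqref{eq:theta2} we get $1-\rho^2\le1.32\xi\eta\le0.33S^2$. Hence
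\begin{equation}\label{eq:rho}
\rho\ge0.957,\qquad1-\rho\le0.17S^2 .
\end{equation}

\emph{Step 3: The outer edges.} Let $(p',a)$ be one of $(p,1)$, $(p-1,-1)$, and let $(q',b)$ be one of $(q,1)$, $(q-1,-1)$. The neighbours of $q'$ are the elements of $P$ in the open disc with centre $-\delta/q'$ and radius $1/|q'|>1$. Its closure contains $0$, and the disc contains neither $p-1$ nor $p$. By \eqref{eq:theta2} and \eqref{eq:rho}, the imaginary part of the centre has sign $-b$ and absolute value greater than $0.8>|r|$. We translate by $1-p$ and apply Lemma \ref{lem:disc}, or its complex conjugate, with $o=1-p$. This shows that $q'$ is joined to $p'-\ii b$. In the same way $p'$ is joined to $q'-\ii a$.

\smallskip
\emph{Step 4: The middle edge.} It remains to show that $Z=(p'-\ii b)(q'-\ii a)$ satisfies $|Z+\delta|<1$ for one of the four choices. We choose $a=1$ with probability $x$ and, independently, $b=1$ with probability $y$. We claim that $T=\EE|Z+\delta|^2-1$ is negative. We have
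\begin{gather*}
\EE a=-X,\qquad\EE p'=-X+\ii r,\qquad\EE(ap')=1-2\xi-\ii rX,\\
\EE|p'|^2=1-3\xi+r^2,\qquad\EE(a|p'|^2)=-X(1-\xi+r^2),
\end{gather*}
and similarly for $q'$. Also $|Z|^2=(|p'|^2+1-2br)(|q'|^2+1-2as)$. It follows that $\EE Z=-n-\ii m$ and $\EE|Z|^2=2m+B$, where
\begin{align*}
n&=rs+rX+sY,\qquad m=2-2S+rY+sX,\\
B&=-2S+9\xi\eta+r^2(2-3\eta)+s^2(2-3\xi)+r^2s^2+4rsXY\\
&\qquad+2rY(1-\eta+s^2)+2sX(1-\xi+r^2).
\end{align*}
Hence
\[
T=(1-\rho)(2m-1-\rho)+2\rho m(1-\cos\theta)-2n\re\delta+B .
\]
By \eqref{eq:r} we have $0<m\le2-1.46S$ and $|n|\le0.13S$. Together with \eqref{eq:theta2} and \eqref{eq:rho} this gives
\begin{align*}
(1-\rho)(2m-1-\rho)&\le0.17S^2(2.05-2.92S)\le0.062S,\\
2\rho m(1-\cos\theta)&\le m\theta^2\le0.5S-0.365S^2,\\
|2n\re\delta|&\le0.074S .
\end{align*}
For $B$ we use $|4rsXY|\le0.005S$ and, since $\eta=(1-Y^2)/4$,
\[
2|r|Y(1-\eta+s^2)\le1.08\,\xi Y(1-0.927\eta)\le\xi(0.83Y+0.251Y^2).
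\]
Thus
\[
B\le-1.995S+9\xi\eta+0.584(\xi^2+\eta^2)+\xi(0.83Y+0.251Y^2)+\eta(0.83X+0.251X^2).
\]
Adding up, $T$ is at most the sum of
\[
\xi\,\big(-1.359+0.219\xi+4.135\eta+0.83Y+0.251Y^2\big)
\]
and the same expression with $x$ and $y$ exchanged. As $\xi\le\frac14$, the bracket is at most $-0.27+0.83Y-0.78Y^2$. This polynomial has negative discriminant, so $T<0$.
\end{proof}

For the rest of this section let $\Lambda_+$ and $\Lambda_-$ be lattices in a two-dimensional $K$-vector space which are both unimodular for an alternating form $\fo{\cdot}{\cdot}$. We keep the notation $v_\pm$.

\begin{defin}
A line $v$ is \emph{balanced} if $\OO v_+=\OO v_-$. Two different lines $v$ and $w$ \emph{touch} if one of $\fo{v_+}{w_-}$, $\fo{v_-}{w_+}$ is a unit. They \emph{overlap} if one of these numbers is $\prec1$.
\end{defin}

\begin{remar}\label{rem:bal}
(1) A line overlaps some other line if and only if it is unbalanced. Indeed, if $v$ is balanced then both numbers lie in $\OO$. If $v_+=cv_-$ with $c\prec1$, then $v$ overlaps every $w$ with $\fo{v_-}{w_-}=1$. The case $c\succ1$ is symmetric.

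(2) If two balanced lines touch, their generators form a basis of both lattices. Hence $\Lambda_+=\Lambda_-$ in this case.
\end{remar}

\begin{lemma}\label{lem:touch}
Suppose that $\Lambda_+\ne\Lambda_-$, and let $v$ be balanced. Then any two lines touching $v$ are connected by a chain of overlaps.
\end{lemma}

\begin{proof}
Let $e=v_+$. The two lattices have bases $e,f$ and $e,f+\beta e$ with $\beta\notin\OO$. We label the line $K(f+ze)$ by $z$. The lines touching $v$ are those with labels in $\OO\cup(\beta+\OO)$. A line $z\in\beta+\OO$ overlaps $\mu\in\OO$ if $|z-\mu|<1$. For $c\in\frac{1+\ii}2+\OO$ the vector $(1+\ii)(f+ce)$ is primitive in $\Lambda_+$. So $z$ equals or overlaps $c$ if $|z-c|^2<\frac12$.

These conditions are invariant under the symmetries of the square lattice. Thus we may assume that $\beta=x+\ii y$ with $0\le x\le y\le\frac12$ and $y>0$. Then $\beta$ overlaps $0$ and $\ii$. If $|\beta-1|<1$, it also overlaps $1$, and the claim follows by translation.

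Otherwise $2x\le|\beta|^2\le\frac12(x+y)$, so $x\le y/3$. Then $|\beta|^2\le\frac59y$, and hence $|\beta|^2+x<y$. This says that both $\beta$ and $\beta+1$ have squared distance less than $\frac12$ from $\frac{1+\ii}2$. Again the claim follows by translation.
\end{proof}

We can now prove the main result of this section.

\begin{theor}\label{thm:conn}
Any two unbalanced lines are connected by a chain of overlaps.
\end{theor}

\begin{proof}
Suppose not. Then $\Lambda_+\neq\Lambda_-$, and we can colour the unbalanced lines with two colours, both of which occur, such that overlapping lines have the same colour. By Remark \ref{rem:bal}\,(2) and Lemma \ref{lem:touch}, the lines touching a given balanced line are unbalanced and have a common colour. We give the balanced line this colour.

Choose lines $v$ and $w$ of different colours such that $a=\fo{v_+}{w_-}$ is minimal with respect to $\prec$. Then $a\succeq1$. If primitive vectors $e\in\Lambda_+$ and $f\in\Lambda_-$ satisfy $|\fo ef|<|a|$, then their lines have the same colour.

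Extend $v_+$ to a basis $v_+,e$ of $\Lambda_+$, and $w_-$ to a basis $w_-,f$ of $\Lambda_-$. We index the vectors in $e+\OO v_+$ and $f+\OO w_-$ as $e_p$ and $f_q$, where
\[
\fo{e_p}{w_-}=ap,\qquad\fo{v_+}{f_q}=aq .
\]
Then $p$ and $q$ run through cosets $P$ and $Q$ of $\OO$. The matrix of the form with respect to the two bases has unit determinant. Hence
\[
\fo{e_p}{f_q}=a(pq+\delta),
\]
where $a^2\delta$ is a unit not depending on $p$ and $q$. In particular $0<|\delta|\le1$. For small $p$ the vector $e_p$ has the colour of $w$, and for small $q$ the vector $f_q$ has the colour of $v$. If $|pq+\delta|<1$, then $e_p$ and $f_q$ have the same colour. By Proposition \ref{prop:planar} this is only possible if $P$ or $Q$ equals $\OO$, say $Q=\OO$.

Then $f_0$ generates $v\cap\Lambda_-$. For a small $p$ the vectors $e_p$ and $f_0$ have different colours, and $\fo{e_p}{f_0}=a^{-1}$ up to a unit. Minimality gives $a\preceq a^{-1}$, so $a=1$. Now $\fo{e_p}{v_+}$ and $\fo{e_p}{v_-}$ are both units. So $v$ is balanced and touches $w$. But then $v$ has the colour of $w$, a contradiction.
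\end{proof}

\section{Planes through a point}\label{sec:point}

Theorem \ref{thm:conn} says nothing about balanced lines. To deal with these we study how the height varies among the planes through a fixed point $v$.

For $x\in A^2$ let $\ord(x)$ be a generator of the ideal $\{c\in\OO: cx\in M\}$. For a plane $W$ through $v$ we put
\[
s_\pm(W)=s_\pm(v,W)=\ord(v_\pm).
\]
Since $R$ is factorial, $M\cap v=R\hat v$ for a vector $\hat v$ with coprime coordinates. After multiplying $W$ by a power of $t$ we may assume that $\hat v\in W$, and we do so in this section. Then $\hat v=s_\pm(W)v_\pm$ up to units.

\begin{defin}
If $w\ne K\hat v$ is a line of $W$, we say that $K\hat v\oplus tw$ arises from $W$ by a \emph{right step}, and $K\hat v\oplus t^{-1}w$ by a \emph{left step}. We call $W$ \emph{minimal} for $v$ if $s_+(W)=s_-(W)=1$.
\end{defin}

\begin{propo}\label{prop:point}
The following statements hold, and so do their images under $t\mapsto t^{-1}$.
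\begin{enumerate}
\item[(a)] If $W'=K\hat v\oplus tw$, then $s_+(W')$ divides $s_+(W)$, and
\[
s_-(W')=\fo{v_-}{w_-}\,s_-(W),\qquad\tau(W')\,s_+(W)=\tau(W)\,s_-(W').
\]
\item[(b)] If $W_n$ arises from $W$ by $n$ right steps, then $s_+(W_n)$ depends only on $W$ and $n$. It equals $1$ for large $n$.
\item[(c)] There are minimal planes, and they all have the same height $\nu(v)$. For every plane $W$ through $v$, the product $\nu(v)s_+(W)s_-(W)$ divides $\tau(W)$.
\item[(d)] Any two minimal planes are connected by steps through minimal planes.
\end{enumerate}
\end{propo}

\begin{proof}
(a) By Proposition \ref{prop:step} we have $s_-(W')=\lambda s_+(W)$ and $\tau(W')=\lambda\tau(W)$. Here $\lambda=\fo{v_-}{w_-}s_-(W)/s_+(W)$, which gives both formulas. In particular $s_-(W)$ divides $s_-(W')$. As $W$ arises from $W'$ by a left step, the claim on $s_+$ follows by symmetry.

(b) Let $\hat v,u$ be a basis of $W$ with $u\in M$. By induction, $W_n[t]=K[t]\hat v+t^nK[t]u$. So $s_+(W_n)^{-1}\OO$ is the set of all $f(0)$, where $f,g\in K[t]$ and $f\hat v+t^{n+1}gu\in M$. This proves the first claim.

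Choose $0\neq d\in\OO$ with $dM\subseteq R\hat v+Ru$. Then $df,dg\in\OO[t]$, and $(df)\hat v\equiv-t^{n+1}(dg)u$ modulo $dM$. The ring $(\OO/d)((t))$ is a finite product of local rings with residue fields $(\OO/\pi)((t))$, where $\pi$ runs through the primes dividing $d$. No such $\pi$ divides $\hat v$. Hence there is a linear form $\ell$ over this ring with $\ell(\hat v)=1$. We get $df\equiv-t^{n+1}(dg)\ell(u)$ modulo $d$. If $n$ is at least the pole order of $\ell(u)$, this forces $f(0)\in\OO$.

(c) and (d). The planes containing $\hat v$ are the planes
\[
W(f,k)=K\hat v\oplus Kt^k(u+f\hat v),\qquad f\in A,\ k\in\ZZ .
\]
Changing the coefficient of $t^{-k}$ in $f$ does not change $W(f,k)$, and the right steps are the passages from $W(f,k)$ to $W(f,k+1)$. So $W(f',k')$ can be reached from $W(f,k)$ by right steps if $k\le k'$ and $f-f'$ involves only powers $t^{-j}$ with $k\le j\le k'$. Given two planes, apply any $n$ left steps to the first and any $n$ right steps to the second. For large $n$ the resulting planes satisfy this condition. In particular, any two planes through $v$ are connected by steps.

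By (a) there is always a right step which keeps $s_-$, and a left step which keeps $s_+$. By (b), sufficiently many steps of these two kinds lead to a minimal plane. Such steps also preserve minimality. To prove (d) we may therefore assume that the second plane arises from the first by right steps. On each intermediate plane, $s_+$ divides its initial value and $s_-$ divides its final value. So all these planes are minimal.

Finally put $F_+(W)=\prod_{n\ge0}s_+(W_n)$, and define $F_-(W)$ in the same way using left steps. For a right step we have
\[
F_+(W)=s_+(W)F_+(W'),\qquad F_-(W')=s_-(W')F_-(W).
\]
By (a), the quotient $\tau/(F_+F_-)$ is invariant under steps, and hence constant. On a minimal plane $F_+=F_-=1$. This proves (c).
\end{proof}

\section{Reductions}\label{sec:red}

In this section we fix a non-zero non-unit $N\in\OO$ and show that the planes of height $N$ can be avoided. A \emph{chain} between two points is a finite sequence of planes, starting with a plane through the first point and ending with a plane through the second, in which consecutive planes have a common point.

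\begin{defin}
A plane is \emph{low} if its height is $\prec N$. A point is \emph{low} if it lies on a low plane. Two low points are \emph{equivalent} if there is a chain of low planes between them. An \emph{$N$-plane} is a plane of height $N$. A plane $W$ is \emph{skew} if $\Lambda_+(W)\ne\Lambda_-(W)$.
\end{defin}

Let $W$ be a skew $N$-plane. By Proposition \ref{prop:step}, two points which overlap on $W$ lie on a common low plane. By Remark \ref{rem:bal}\,(1) and Theorem \ref{thm:conn}, the unbalanced points of $W$ are therefore low and lie in a single equivalence class. We denote this class by $C(W)$.

\begin{propo}\label{prop:skew}
Every low point on a skew $N$-plane $W$ belongs to $C(W)$.
\end{propo}

\begin{proof}
In a counterexample $(W,v)$ the point $v$ is balanced. Put $a=s_+(v,W)=s_-(v,W)$. By Proposition \ref{prop:point}\,(c), the number $a$ divides $N$, and it is not a unit because $v$ is low. We choose a counterexample with $|a|$ maximal. Let $e=v_+$, so that $\ord(e)=a$ and $M\cap Ae=Rae$.

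We first observe that for each $x\in A^2$ there is a $j\in\OO$ such that $a$ divides $\ord(x+je)$. Indeed, let $\pi$ be a prime dividing $a$. The numbers $j$ for which $\ord(x+je)$ has smaller $\pi$-adic valuation than $a$ lie in a single class modulo $\pi$. By the Chinese remainder theorem we can avoid all these classes.

We now construct $N$-planes $W_0=W,W_1,\ldots$ by right steps. As long as $v$ is balanced on $W_k$, we also construct a basis $e,x_k$ of $\Lambda_-(W_k)$ such that
\begin{equation}\label{eq:xk}
a\mid\ord(x_k)\qquad\text{and}\qquad Ax_k\in C(W).
\end{equation}
For $k=0$ this is possible by the observation and Remark \ref{rem:bal}\,(2).

Given $x_k$, put $W_{k+1}=Ke\oplus Ktx_k$. We apply Proposition \ref{prop:step} with $\lambda=1$. It shows that $W_{k+1}$ is an $N$-plane, that $e$ is primitive in $\Lambda_-(W_{k+1})$, that $tx_k$ is primitive in $\Lambda_+(W_{k+1})$, and that $\fo{e}{tx_k}$ is a unit. Suppose that $v$ is balanced on $W_{k+1}$. Then $\Lambda_+(W_{k+1})$ has the basis $e,tx_k$, and $\Lambda_-(W_{k+1})$ has a basis $e,x_{k+1}$ with
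\[
x_{k+1}=tx_k+c_{k+1}e,\qquad c_{k+1}\in K .
\]
If $W_{k+1}$ is not skew, we take $c_{k+1}=0$. If it is skew, we choose $c_{k+1}$ such that $a$ divides $\ord(x_{k+1})$. In this case $Ax_k$ and $Ax_{k+1}$ both touch $v$ on $W_{k+1}$, so they are unbalanced and hence equivalent. In both cases \eqref{eq:xk} is preserved.

By Proposition \ref{prop:point}\,(b) we reach a plane $W_n$ on which $v$ is unbalanced. Then $W_n$ is skew and $v\in C(W_n)$, so $C(W_n)\ne C(W)$. Hence $(W_n,Ax_{n-1})$ is another counterexample. Its invariant is $\ord(tx_{n-1})$, which is a multiple of $a$. By maximality it equals $a$. Thus $ax_{n-1}\in M$, which means that
\[
ax_0+f\,ae\in M\qquad\text{for some } f\in t^{-1}K[t^{-1}].
\]
The same construction with left steps gives a basis $e,y_0$ of $\Lambda_+(W)$ with
\[
ay_0+g\,ae\in M\qquad\text{for some } g\in tK[t].
\]
After multiplying $y_0$ and $g$ by a unit we have $x_0-y_0=ce$ with $c\in K$. Then $(c+f-g)ae\in M$, so $c+f-g\in R$ and $c\in\OO$. But this means that $W$ is not skew, a contradiction.
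\end{proof}

The remaining $N$-planes can be reduced to the skew ones.

\begin{lemma}\label{lem:flat}
If two points touch on an $N$-plane, then they touch on a skew $N$-plane. In particular, at least one of them is low, and if both are low then they are equivalent.
\end{lemma}

\begin{proof}
Suppose that the given plane $W$ is not skew. Then the two points are $Ax$ and $Ay$ for a basis $x,y$ of $\Lambda_+(W)=\Lambda_-(W)$. Put $W_k=Kx\oplus Kt^ky$. Assume that $W_k$ is an $N$-plane and that $x,t^ky$ is a basis of both of its lattices. By Proposition \ref{prop:step}, $W_{k+1}$ is then an $N$-plane on which the two points touch. Moreover, either $W_{k+1}$ is skew or $x,t^{k+1}y$ is again a basis of both lattices.

If no $W_k$ with $k\ge0$ is skew, then $\ord(x)=1$ by Proposition \ref{prop:point}\,(b). If the same happens with $x$ and $y$ exchanged, then $\Lambda_+(W)\subseteq M$. This contradicts Lemma \ref{lem:one}, and the first claim follows. The other claims follow from Remark \ref{rem:bal}\,(2) and Proposition \ref{prop:skew}.
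\end{proof}

\begin{theor}\label{thm:red}
If two low points are joined by a chain of planes of height $\preceq N$, then they are equivalent.
\end{theor}

\begin{proof}
Let $v$ be a point on an $N$-plane which is not low. By Proposition \ref{prop:point}\,(c), the $N$-planes through $v$ are exactly the minimal ones. Call $w$ a \emph{neighbour} of $v$ if it touches $v$ on one of them. All neighbours are low by Lemma \ref{lem:flat}. We claim that they are equivalent to each other.

First consider the points touching $v$ on a single $N$-plane $W$. If $W$ is skew, they lie in $C(W)$. Otherwise they are the points $A(y+jx)$ with $j\in\OO$, where $x,y$ is a basis of $\Lambda_\pm(W)$ and $v=Ax$. The point with parameter $j$ touches those with parameters $j+1$ and $j+\ii$. So they are all equivalent by Lemma \ref{lem:flat}.

Now consider a step between two minimal planes. By Proposition \ref{prop:step}, the line used in this step touches $v$ on both planes. So the claim follows from Proposition \ref{prop:point}\,(d).

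We assign to each such $v$ the class of its neighbours, and to each low point its own class. It suffices to show that all points on a plane $W$ of height $\preceq N$ are assigned the same class. This is clear if $W$ is low. If $W$ is a skew $N$-plane, it follows from Proposition \ref{prop:skew}, since every point of $W$ touches some other point on $W$. If $W$ is an $N$-plane which is not skew, then two touching points are assigned the same class by Lemma \ref{lem:flat}. As $\OO$ is Euclidean, any two points of $W$ are connected by a sequence of touching points.
\end{proof}

\section{Elementary generation}

We now translate Theorem \ref{thm:red} back into a statement about matrices.

\begin{theor}\label{thm:main}
The group $\SL_2(\ZZ[\ii][t,t^{-1}])$ is generated by elementary matrices.
\end{theor}

\begin{proof}
Let $g\in\SL_2(R)$, and let $v$ be the point spanned by the first standard basis vector. Since $A$ is Euclidean, $\GL_2(A)$ is generated by $\GL_2(K)$ and $\diag(t,1)^{\pm1}$. If $h\in\GL_2(A)$ and $k$ is one of these generators, then the planes $hK^2$ and $hkK^2$ have a common point. Hence there is a chain between $v$ and $gv$. We choose one whose greatest height $N$ is minimal with respect to $\prec$.

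The points $v$ and $gv$ lie on the planes $K^2$ and $gK^2$, which have height $1$. So if $N\succ1$, then both points are low, and Theorem \ref{thm:red} contradicts the choice of the chain. Thus $N=1$. By Lemma \ref{lem:one}, all planes in the chain have the form $hK^2$ with $h\in\GL_2(R)$.

Let $G\subseteq\GL_2(R)$ be generated by $E_2(R)$ and the invertible diagonal matrices. It contains $\GL_2(\OO)$ and the stabilizer of $v$ in $\GL_2(R)$. The points on $hK^2$ are the points $hkv$ with $k\in\GL_2(\OO)$. If one of them lies in the orbit $Gv$, then $h\in G$, and so all of them lie in $Gv$. Following the chain we get $gv\in Gv$, and therefore $g\in G$.

The diagonal matrices normalize $E_2(R)$, and those of determinant $1$ belong to $E_2(R)$. Hence $g\in E_2(R)$.
\end{proof}

We write $E_{12}(f)$ and $E_{21}(f)$ for the upper and lower elementary matrices with entry $f$.

\begin{corol}\label{cor:fg}
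The ring $\ZZ[\ii][t,t^{-1}]$ is a $\GE_n$-ring for every $n\ge2$. The group $\SL_2(\ZZ[\ii][t,t^{-1}])$ is generated by the six matrices
\[
E_{12}(1),\quad E_{12}(\ii),\quad E_{12}(t),\quad E_{12}(\ii t),\quad E_{21}(1),\quad E_{21}(t^{-1}).
\]
\end{corol}

\begin{proof}
The first claim is Theorem \ref{thm:main} together with Suslin's theorem quoted in the introduction. For the second claim put $\omega(u)=E_{12}(u)E_{21}(-u^{-1})E_{12}(u)$. The group generated by the six matrices contains $\omega(1)$ and $\omega(t)\omega(1)^{-1}=\diag(t,t^{-1})$. Conjugation by the latter sends $E_{12}(f)$ to $E_{12}(t^2f)$, so the group contains all $E_{12}(f)$. Conjugation by $\omega(1)$ then gives all $E_{21}(f)$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
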